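\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Argmin}{\operatorname*{Arg\,min}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\para}{par}
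\DeclareMathOperator{\vol}{vol}
\newcommand{\Sf}{S_{X,f}}
\newcommand{\Sbp}{S^{\rm bp}_{X,f}}
\renewcommand{\emptyset}{\varnothing}
\setlist[enumerate]{label=\arabic*)}

\title{The Geometry of Uniqueness for Arbitrary Convex Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schneider and Tardivel showed that least squares penalized by a polytope norm
has a unique minimizer for all responses exactly when the row span of the design
avoids every face of the dual ball whose codimension exceeds the rank of the
design. This rank criterion has since been extended to polyhedral convex
penalties. We treat all closed convex penalties. For every design, we give a
necessary and sufficient condition for uniqueness, along with a formula for the
largest dimension of a solution set. We then determine how far the rank
criterion itself extends: for every closed convex penalty, it is valid outside a
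set of row spans of Hausdorff codimension at least $1/2$, and the value $1/2$ is
optimal in all dimensions. More generally, solution sets of dimension $k$ that
do not minimize the penalty occur only in codimension at least $k-1/2$, which is
again optimal. It follows that, for a penalty attaining its minimum and $n$
observations, almost every design gives uniqueness for all responses and all
tuning parameters if the minimizers of the penalty form a set of dimension at
most $n$, and no design does so otherwise.
\end{abstract}

\noindent {\bf Keywords:} penalized estimation, uniqueness, convex penalty,
group LASSO, nuclear norm, cap covering, Hausdorff dimension.

\smallskip

\noindent {\bf MSC 2020:} Primary 62J07; Secondary 52A20, 28A78, 90C25.

\section{Introduction} \label{sec:intro}

Consider a linear model $Y = X\beta + \xi$ with design matrix $X \in \R^{n
\times p}$ and noise $\xi \in \R^n$. If $p > n$, the residual sum of squares is
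constant along $\ker(X) \neq \{0\}$, and $\beta$ is commonly estimated by an
element of
\begin{equation} \label{eq:pen}
\Sf(y) = \Argmin_{b \in \R^p} \frac12 \|y - Xb\|_2^2 + f(b)
\end{equation}
at $y = Y$. Throughout, $f : \R^p \to \R \cup \{+\infty\}$ is a \emph{convex
penalty}, by which we mean any convex, lower semicontinuous function that is not
identically $+\infty$. Tuning parameters and constraints are absorbed into $f$.
For \eqref{eq:pen} to define an estimator, $\Sf(y)$ should be a singleton
whatever value $y$ the response takes. This article is about the designs with
that property.

\subsection{Polyhedral penalties and the rank criterion}

For the LASSO, general position of the columns of $X$ is sufficient
\citep{Tibshirani13}, and \cite{EwaldSchneider20} found a condition that is also
necessary. Theorem~1 of \cite{SchneiderTardivel22} covers every norm whose unit
ball is a polytope: some $y$ has several minimizers if and only if $\row(X)$
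meets a face of the dual unit ball $B^*$ of codimension greater than $\rk(X)$.
We call this the \emph{rank criterion}. It was extended to real-valued
polyhedral gauges by \cite{GraczykEtAl23}, and to polyhedral convex functions
with full-dimensional domain by \cite{EverinkEtAl24}. The latter is the most
general version known to us.

These results leave out the group LASSO, the nuclear norm, isotropic total
variation and semidefinite constraints. For non-polyhedral penalties, the
available characterizations concern a given response. \cite{FadiliEtAl24} and
\cite{XueZhang25} describe when a given minimizer is unique, and
\cite{HoheiselPaquette23} study the nuclear norm. \cite{CuiEtAl24} characterize
local single-valuedness and Lipschitz continuity of the solution map under a
second-order regularity assumption on the conjugate of $f$. For the group LASSO,
variants of general position are sufficient for uniqueness at all responses
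\citep{ZhouMin16,MishkinPilanci23}.

\subsection{Uniqueness beyond polyhedral penalties}

We remove polyhedrality and put no regularity assumption in its place.
Theorem~\ref{thm:exact} is an exact criterion for all $f$ and all $X$. For a
norm, it says that uniqueness holds if and only if slicing $B^*$ with $\row(X)$
does not lower the dimension of any normal cone. The theorem contains the
polyhedral results above and also gives the largest dimension of a solution set.
Its proof is short and builds on the known description of $\Sf(y)$ for a given
$y$.

The harder question is what remains of the rank criterion, which only compares
one dimension with $\rk(X)$. It can fail, already for the group LASSO. Our main
result, Theorem~\ref{thm:rank}, determines how large the set of failures can be.
If $N = r(p-r)$ is the dimension of the manifold of row spans of rank $r$, the
answer is as follows.
\begin{center}
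\begin{tabular}{ll}
penalty & row spans for which the rank criterion fails \\ \hline \\[-2ex]
polyhedral, full-dimensional domain & none \citep{EverinkEtAl24} \\
norm or gauge & Hausdorff dimension at most $N-1$ \\
arbitrary convex & Hausdorff dimension at most $N - 1/2$
\end{tabular}
\end{center}
The last bound is attained for all $1 \le r < p$. It is the case $k=1$ of a
sharp bound for designs admitting $k$-dimensional solution sets
(Theorem~\ref{thm:size}). As a consequence, we obtain a necessary and sufficient
condition on $f$ for almost every design to give uniqueness
(Corollary~\ref{cor:generic}).

\subsection{Related geometrical works}

For a norm, non-uniqueness means that a supporting flat of the unit ball
parallel to $\ker(X)$ touches the ball in more than one point. The smallness of
the set of such directions is a classical subject, founded by
\cite{EwaldLarmanRogers70} and developed by \cite{Zalgaller72}. Our bounds for
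norms and gauges are essentially Zalgaller's theorem in statistical language. We
include them because they follow from the same proof, and do not claim them as
new geometry.

A general convex penalty has a continuum of differently shaped level sets, so
these theorems cannot be applied one level at a time. What matters is the set of
horizontal segments on the graph of $f$. \cite{LarmanRogers71} considered the
boundary segments of a convex body that are parallel to a hyperplane but do not
lie in the two supporting hyperplanes parallel to it, and proved that their
directions form a null set among the directions of that hyperplane. This
corresponds to the measure-zero assertion contained in Theorem~\ref{thm:size}
for $r = p-1$. \cite{PavlicaZajicek07} link such questions to differences of
convex functions and prove further results on balls parallel to a fixed
subspace. The exponent $1/2$ is known from the Morse--Sard theorem for
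differences of convex functions of one variable, see \cite{Pavlica08}, and our
extremal example uses the type of Cantor set familiar from that setting. We are
not aware of an earlier proof of the bound $N - k + 1/2$ for general $r$, $p$
and $k$.

Two ingredients of our proof are borrowed. Lemma~\ref{lem:cover} is a version,
for functions, of the cap covering of \cite{EwaldLarmanRogers70}. Cutting
segments by parallel flats and comparing the resulting convex functions is a
device of that article and of \cite{PavlicaZajicek07}, also used by
\cite{FuEtAl17}. What we add is a count of row spans that exploits the shape of
the caps and the orthogonality of $\row(X)$ and $\ker(X)$.

\subsection{Notation and structure}

Transposition is written with a prime, $[k] = \{1,\dots,k\}$ and $t_+ =
\max\{t,0\}$. The $e_j$ are the standard basis vectors and $\B$ is the closed
Euclidean unit ball. For a non-empty convex set $K$, $\relint(K)$ is its
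relative interior, $\para(K)$ is the linear space parallel to its affine hull,
and $\dim(K) = \dim(\para(K))$. The conjugate of $f$ is $f^*(s) = \sup_b (s'b -
f(b))$, $\partial f$ is the subdifferential, and $\dom(f) = \{f < \infty\}$. A
function is polyhedral if its epigraph is a polyhedron. The indicator of a set
is $0$ on the set and $+\infty$ elsewhere. We write $\mG_r$ for the Grassmann
manifold of $r$-dimensional subspaces of $\R^p$, with any Riemannian metric. A
set has $\sigma$-finite $\mH^\alpha$-measure if it is covered by countably many
sets of finite $\alpha$-dimensional Hausdorff measure. Its Hausdorff dimension
is then at most $\alpha$.

Section~\ref{sec:unique} states the exact condition and the extension of the
rank criterion, and transfers both to basis pursuit.
Section~\ref{sec:exceptional} gives the sharp bounds on exceptional designs and
their consequences for random designs. Section~\ref{sec:conclusion} concludes.
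The proofs are in Appendix~\ref{app:proofs}.

\section{A necessary and sufficient condition for uniqueness with convex
penalties} \label{sec:unique}

The role of the faces of $B^*$ is taken by the sets
$$
C_f(s) = \partial f^*(s) = \{b \in \R^p : s \in \partial f(b)\}, \qquad s \in \R^p,
$$
which we call the \emph{cells} of $f$. The penalty is affine on each cell. If
$f$ is a norm and $s \in B^*$, then $C_f(s)$ is the normal cone of $B^*$ at $s$.
If, in addition, $B^*$ is a polytope, then $\dim C_f(s)$ is the codimension of
the smallest face containing $s$.

\begin{definition}
For a convex penalty $f$ and $X \in \R^{n \times p}$, let
$$
\delta_f(X) = \max_{y \in \R^n} \dim \Sf(y), \qquad
\kappa_f(X) = \max_{s \in \row(X)} \dim C_f(s).
$$
Only non-empty sets enter these maxima, and a maximum over no sets is $0$.
\end{definition}

Thus $\delta_f(X) > 0$ means that some response has several minimizers, and the
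rank criterion is the equivalence
\begin{equation} \label{eq:rank}
\delta_f(X) > 0 \iff \kappa_f(X) > \rk(X).
\end{equation}
Both quantities depend on $X$ only through $\row(X)$, and neither changes when
$f$ is multiplied by $\lambda > 0$, see Lemma~\ref{lem:fibre}. The exact
condition compares $f^*$ with its restriction to $\row(X)$, which we parametrize
as
$$
\psi(u) = f^*(X'u), \qquad u \in \R^n.
$$

\begin{theorem}[Necessary and sufficient condition for uniqueness] \label{thm:exact}
Let $f$ be a convex penalty and $X \in \R^{n \times p}$. The set $\Sf(y)$ is a
singleton for every $y \in \R^n$ if and only if
\begin{equation} \label{eq:Q}
\row(X) \cap \relint(\dom f^*) \neq \emptyset
\end{equation}
and $\dim C_f(X'u) = \dim \partial\psi(u)$ whenever $C_f(X'u) \neq \emptyset$.
The minimizer is then continuous in $y$. Moreover, under \eqref{eq:Q} alone, all
sets $\Sf(y)$ are non-empty and the following statements hold.
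\begin{enumerate}
\item We have
$\delta_f(X) = \max\{\dim C_f(X'u) - \dim \partial\psi(u) : C_f(X'u) \neq \emptyset\}$.
\item If $f$ is a norm, this maximum may be restricted to those $u$ for which
$X'u$ is an extreme point of $\row(X) \cap B^*$.
\item If $\psi$ is polyhedral, then $\delta_f(X) = \kappa_f(X) - \dim(X \dom f)$.
\end{enumerate}
If $f$ is polyhedral, the theorem remains true with $\dom f^*$ in place of its
relative interior.
\end{theorem}

For a norm, \eqref{eq:Q} always holds, and $\partial\psi(u)$ is the normal cone
at $u$ of the set $\{u : X'u \in B^*\}$. When $\dom f$ has interior points, part
3) reads $\delta_f(X) = \kappa_f(X) - \rk(X)$. This gives the criteria of
\cite{SchneiderTardivel22} and \cite{EverinkEtAl24}, and shows that the excess
of the codimension over the rank is exactly the dimension of the largest
solution set. It also shows that only the slice has to be polyhedral.

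\begin{example}
Let $f$ be the nuclear norm on $m \times m$ matrices and let $X$ extract the
diagonal. The slice of the spectral norm ball by $\row(X)$ is a cube, so part 3)
applies. At a point of this ball with exactly $j$ singular values equal to one,
the cell is a copy of the cone of positive semidefinite $j \times j$ matrices
\citep[see, e.g.,][Section~3.2]{FadiliEtAl24}. Hence $\delta_f(X) = m(m+1)/2 - m
= m(m-1)/2$.
\end{example}

\begin{example} \label{ex:group}
For the group LASSO penalty $f(b) = \sum_G \|b_G\|_2$, where the groups $G$
partition $[p]$, the cell at $s \in B^*$ is the cone generated by the blocks
$s_G$ of length one, each padded with zeros. Uniqueness therefore holds for all
$y$ if and only if, for each $u$ with $\max_G \|X_G'u\|_2 = 1$, the vectors
$X_GX_G'u$ with $\|X_G'u\|_2 = 1$ are linearly independent. This is the uniform
form of the condition in \cite{MishkinPilanci23}.

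Take the groups $\{1,2\}$ and $\{3\}$, and $X = (\I_2 \;\; a)$ with $a \in
\R^2$. No cell has dimension greater than $2 = \rk(X)$, so \eqref{eq:rank}
predicts uniqueness for every $a$. However, if $\|a\|_2 = 1$, then $(\theta
a',1-\theta)' \in \Sf(2a)$ for all $\theta \in [0,1]$. In this case the plane
$\row(X)$ is tangent to the rim of the cylinder $B^*$, and the slice is smooth
at a point where $B^*$ is not. By the preceding paragraph, \eqref{eq:rank} fails
precisely on the circle $\|a\|_2 = 1$.
\end{example}

\subsection{The rank criterion for arbitrary convex penalties}

The conjugate of a convex penalty may have a dense set of kinks, arranged along
surfaces that are not smooth. Nevertheless, tangencies as in
Example~\ref{ex:group} are always rare, and we can say exactly how rare.

\begin{theorem}[Range of validity of the rank criterion] \label{thm:rank}
Let $1 \le r < p$ and $N = r(p-r)$.
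\begin{enumerate}
\item For every convex penalty $f$, there is a set $\mE \subseteq \mG_r$ of
$\sigma$-finite $\mH^{N-1/2}$-measure such that every $X$ of rank $r$ with
$\row(X) \notin \mE$ satisfies
\begin{equation} \label{eq:excess}
\delta_f(X) = \big(\kappa_f(X) - \rk(X)\big)_+,
\end{equation}
and in particular \eqref{eq:rank}. The inequality ``$\geq$'' in
\eqref{eq:excess} holds for all $X$.
\item If $f$ is positively homogeneous or an indicator, $\mE$ can be chosen of
$\sigma$-finite $\mH^{N-1}$-measure.
\item There is an even convex penalty $f : \R^p \to [0,\infty)$, vanishing only
at the origin, such that the row spans in $\mG_r$ violating \eqref{eq:rank} form
a set of Hausdorff dimension exactly $N - 1/2$.
\end{enumerate}
\end{theorem}

Example~\ref{ex:group}, where $N = 2$, attains the bound in part 2).

\subsection{The related problem of generalized basis pursuit}

For $z \in \col(X)$, let
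$$
\Sbp(z) = \Argmin \{f(b) : Xb = z\}.
$$
This is basis pursuit when $f = \|.\|_1$. The following standard consequence of
the optimality conditions links it to \eqref{eq:pen}.

\begin{proposition} \label{prop:bp}
If $f$ is real-valued, the non-empty sets $\Sbp(z)$, $z \in \col(X)$, are
exactly the non-empty sets $\Sf(y)$, $y \in \R^n$.
\end{proposition}

So $\delta_f(X)$ is also the largest dimension of a set $\Sbp(z)$, and the
formulas above extend Theorem~2 of \cite{SchneiderTardivel22} from the
$\ell_1$-norm to all real-valued convex functions.

\section{Exceptional designs} \label{sec:exceptional}

The cell $C_f(0) = \Argmin f$ is special, because every row span contains the
origin. Theorem~\ref{thm:rank} rests on the fact that all other cells together
cause non-uniqueness for very few designs.

\subsection{Solution sets of a given dimension}

\begin{definition}
For $1 \le r < p$ and $1 \le k \le p-r$, let $\mE_k(f)$ be the set of $L \in
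\mG_r$ for which there exists $s \in L \setminus \{0\}$ with $C_f(s) \neq
\emptyset$ and $\dim(L^\perp \cap \para(C_f(s))) \geq k$.
\end{definition}

By Lemma~\ref{lem:fibre}, $\row(X) \in \mE_k(f)$ if and only if some response
$y$ has a solution set of dimension at least $k$ whose elements $\hat\beta$
satisfy $X'(y - X\hat\beta) \neq 0$. For all other designs, each solution set of
dimension at least $k$ lies in $\Argmin f$.

\begin{theorem}[Size of the exceptional sets] \label{thm:size}
Let $1 \le r < p$, $1 \le k \le p - r$ and $N = r(p-r)$.
\begin{enumerate}
\item For every convex penalty $f$, the set $\mE_k(f)$ has $\sigma$-finite
$\mH^{N-k+1/2}$-measure.
\item If $f$ is positively homogeneous or an indicator, $\mE_k(f)$ has
$\sigma$-finite $\mH^{N-k}$-measure.
\item There is an even convex penalty $f : \R^p \to [0,\infty)$, vanishing only
at the origin, for which $\mE_k(f)$ has Hausdorff dimension exactly $N-k+1/2$.
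\end{enumerate}
\end{theorem}

\subsection{Random designs}

\begin{corollary} \label{cor:generic}
Let $f$ be a convex penalty that attains its minimum. Call $X \in \R^{n \times
p}$ \emph{regular} if $S_{X,\lambda f}(y)$ is a singleton for all $y \in \R^n$
and all $\lambda > 0$.
\begin{enumerate}
\item If $\dim(\Argmin f) \le n$, the matrices that are not regular form a set
of $\sigma$-finite $\mH^{np-1/2}$-measure. In particular, a random design with a
Lebesgue density is almost surely regular.
\item If $\dim(\Argmin f) > n$, no matrix is regular.
\end{enumerate}
\end{corollary}

This extends Proposition~1 of \cite{SchneiderTardivel22}, which concerns
polytope norms. For $f(b) = \|Db\|$ with an arbitrary norm, such as isotropic
total variation, the condition is $\dim(\ker D) \le n$. The same condition
appears in \cite{AliTibshirani19} for the $\ell_1$-norm. For a regular design,
the estimator is continuous in $y$ and lies in a cell of dimension at most
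$\rk(X)$. Thus, for almost every design and simultaneously for all $y$ and
$\lambda$, the group LASSO selects at most $n$ groups, and the nuclear norm
estimator has a rank $j$ with $j(j+1)/2 \le n$.

\section{Conclusion and perspective} \label{sec:conclusion}

For any convex penalty, uniqueness at all responses is decided by whether
restricting $f^*$ to the row span preserves the dimensions of its
subdifferentials. For polyhedral penalties, this reduces to the rank criterion.
For general penalties, the reduction is valid outside a set of codimension
$1/2$, and nothing better is true. We have not decided whether the
$\mH^{N-k+1/2}$-measure in Theorem~\ref{thm:size} is always zero. It would also
be useful to have analogous results within structured families of designs, such
as convolution matrices, which may lie entirely inside the exceptional set.

\appendix

\section{Appendix -- Proofs} \label{app:proofs}

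\subsection{Facts about convex functions and Hausdorff measures}

We use the following facts about a convex penalty $f$. The numbers refer to
\cite{Rockafellar70}.
\begin{enumerate}[label=(F\arabic*)]
\item $b \in \partial f^*(s)$ is equivalent to $s \in \partial f(b)$, and to
$s'b - f(b) = f^*(s)$ (Theorem~23.5).
\item If $g$ is convex and real-valued, then $\partial(f+g) = \partial f +
\partial g$ and $\dom (f+g)^* = \dom f^* + \dom g^*$ (Theorems~23.8 and 16.4).
The relative interior of a sum of convex sets is the sum of their relative
interiors (Corollary~6.6.2).
\item Under \eqref{eq:Q}, we have $\partial\psi(u) = XC_f(X'u)$ for all $u$. For
polyhedral $f$, it suffices that $\row(X)$ meets $\dom f^*$ (Theorem~23.9).
\item Points at which $\partial f$ is a singleton are interior to $\dom f$, and
the subgradient is continuous on the set of these points (Theorems~23.4, 25.1
and 25.5).
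\item If $f$ is polyhedral, so is $f^*$, and $\partial f(b) \neq \emptyset$ for
all $b \in \dom f$ (Theorems~19.2 and 23.10). Only finitely many sets $\partial
f(b)$ occur, as each is determined by the affine pieces and constraints active
at $b$.
\end{enumerate}
By the theorem of \cite{John48}, for every compact convex $K \subseteq \R^d$
with interior points, there are a point $o$ and an ellipsoid $J$ centered at the
origin with $o + J \subseteq K \subseteq o + dJ$.

We also use standard properties of Hausdorff measures \citep[see][]{Mattila95}.
Locally Lipschitz maps preserve $\sigma$-finiteness of $\mH^\alpha$, and an
$\alpha$-H\"older map multiplies Hausdorff dimension by at most $1/\alpha$.
Taking the product with $\R^j$ adds $j$ to the Hausdorff dimension, and turns
$\sigma$-finite $\mH^\alpha$-measure into $\sigma$-finite
$\mH^{\alpha+j}$-measure. The zero set of a non-zero polynomial on $\R^N$ has
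$\sigma$-finite $\mH^{N-1}$-measure.

Finally, for $m = p - r$ and $A \in \R^{m \times r}$, we put
\begin{equation} \label{eq:chart}
L_A = \{(t,At) : t \in \R^r\}, \quad \text{so that} \quad
L_A^\perp = \{(-A'z,z) : z \in \R^m\},
\end{equation}
where $(\cdot,\cdot)$ stacks column vectors. The map $A \mapsto L_A$ is a smooth
parametrization of a dense open subset of $\mG_r$. The subsets obtained from
this one by permuting coordinates cover $\mG_r$.

\subsection{Proofs of Theorem~\ref{thm:exact} and Proposition~\ref{prop:bp}}

The description of solution sets in the next lemma is known, see
\cite{FadiliEtAl24} and \cite{XueZhang25}. The latter also prove existence under
\eqref{eq:Q}. The space $\ker(X) \cap \para(C_f(s))$ appears in the stability
condition of \cite{CuiEtAl24}.

\begin{lemma} \label{lem:fibre}
Let $s = X'u$ and $b \in C_f(s)$. Then
$$
\Sf(Xb + u) = C_f(s) \cap (b + \ker X) = \Sbp(Xb).
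$$
Every non-empty $\Sf(y)$ is of this form, with $b$ any of its elements and $u =
y - Xb$. Consequently,
\begin{equation} \label{eq:delta}
\delta_f(X) = \max_s \dim\big(\ker(X) \cap \para(C_f(s))\big)
= \max_s \big(\dim C_f(s) - \dim XC_f(s)\big),
\end{equation}
where $s$ ranges over the points of $\row(X)$ with $C_f(s) \neq \emptyset$.
\end{lemma}

\begin{proof}
For $y = Xb + u$, the objective of \eqref{eq:pen} at $\tilde b$ exceeds its
value at $b$ by
$$
\frac12\|X(\tilde b - b)\|_2^2 + \big[f(\tilde b) - f(b) - s'(\tilde b - b)\big].
$$
By (F1), the bracket is non-negative and vanishes exactly for $\tilde b \in
C_f(s)$. On $b + \ker X$, it equals $f(\tilde b) - f(b)$. This proves both
identities. Conversely, $b \in \Sf(y)$ implies $X'(y - Xb) \in \partial f(b)$ by
(F2). The dimension of $C_f(s) \cap (b + \ker X)$ is at most that of $\ker(X)
\cap \para(C_f(s))$, with equality for $b \in \relint(C_f(s))$. Together with
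the rank--nullity theorem, this gives \eqref{eq:delta}.
\end{proof}

Since $C_{\lambda f}(s) = C_f(s/\lambda)$, formula \eqref{eq:delta} shows that
$\delta_{\lambda f}(X)$ does not depend on $\lambda > 0$, and that it depends on
$X$ only through $\row(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Assume \eqref{eq:Q}, or its weaker form if $f$ is polyhedral. Then $\psi$ is a
convex penalty on $\R^n$. Given $y$, let $u$ minimize $\frac12\|y-u\|_2^2 +
\psi(u)$. By (F2) and (F3), $y - u = Xb$ for some $b \in C_f(X'u)$, so $\Sf(y)
\neq \emptyset$ by Lemma~\ref{lem:fibre}. Part 1) follows from \eqref{eq:delta}
and (F3). In particular, the stated condition is sufficient.

For necessity, let $\Psi(b) = f(b) + \frac12\|Xb\|_2^2$, so that $\Sf(y) =
\partial\Psi^*(X'y)$. If this is a singleton for even one $y$, then (F4) and
(F2) give
$$
X'y \in \relint(\dom\Psi^*) = \relint(\dom f^*) + \row(X),
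$$
which implies \eqref{eq:Q}. If it is a singleton for all $y$, the equality of
dimensions follows from 1), since each difference there is non-negative by (F3).
Continuity follows from (F4).

\emph{2)} Write $s \in \row(X) \cap B^*$ as a convex combination, with positive
weights, of extreme points $s_1,\dots,s_l$ of this compact set. If $b \in
C_f(s)$, then $s'b = f(b)$ while $s_i'b \le f(b)$ for all $i$, so $s_1'b =
f(b)$. Thus $C_f(s) \subseteq C_f(s_1)$, and the term of \eqref{eq:delta}
belonging to $s_1$ is at least as large as the one belonging to $s$.

\emph{3)} By (F1), (F5) and (F3), $\dom\psi^* = \bigcup_u \partial\psi(u)
\subseteq X\dom f$. Equality holds because $\psi^*(Xb) \le f(b)$. Let $\rho =
\dim(X\dom f)$. Since $\dim\partial\psi(u) \le \rho$, part 1) gives $\delta_f(X)
\geq \kappa_f(X) - \rho$.

The convex set $X\dom f$ is the union of finitely many closed convex sets
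$\partial\psi(u)$. The union of those of dimension $\rho$ is closed and dense in
$X\dom f$, hence equal to it. Now let $b \in \Sf(y)$ and choose $u$ with $Xb \in
\partial\psi(u)$ and $\dim\partial\psi(u) = \rho$. By (F3), $Xb = X\tilde b$ for
some $\tilde b \in C_f(X'u)$. Lemma~\ref{lem:fibre} yields
$$
\Sf(y) = \Sbp(Xb) = C_f(X'u) \cap (\tilde b + \ker X).
$$
This set has dimension at most $\dim C_f(X'u) - \rho \le \kappa_f(X) - \rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bp}]
If $b \in \Sbp(z)$, then $\partial f(b)$ meets $\row(X)$, by (F2) applied to the
sum of $f$ and the indicator of $b + \ker X$. Both inclusions now follow from
Lemma~\ref{lem:fibre}.
\end{proof}

\subsection{A covering lemma}

\begin{lemma} \label{lem:cover}
Let $g_0,\dots,g_k : \R^d \to \R$ be convex and $R$-Lipschitz, and let
$$
\Gamma = \{(x,w_0,\dots,w_k) : \|x\|_2 \le R, \ w_j \in \partial g_j(x) \text{ for all } j\}.
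$$
There is a constant $c = c(d,k,R)$ with the following property. For every $\eps
\in (0,1]$, there are finitely many sets $\Gamma_i$ with union $\Gamma$, and
ellipsoids $E_i \subseteq \R^d$ centered at the origin, such that
\begin{enumerate}
\item $\sqrt\eps\,\B \subseteq E_i$ for all $i$, and $\sum_i \vol(E_i) \le c$;
\item any two elements $(x,w_0,\dots,w_k)$ and $(\tilde x,\tilde
w_0,\dots,\tilde w_k)$ of $\Gamma_i$ satisfy, for all $j$,
$$
\|x - \tilde x\|_2 \le c\sqrt\eps, \qquad
0 \le g_j(x) - g_j(\tilde x) - \tilde w_j'(x - \tilde x) \le c\eps, \qquad
w_j - \tilde w_j \in E_i.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The case $d = 0$, with $\vol(\R^0) = 1$, is trivial. Let $d \geq 1$, put $G =
\frac12\|.\|_2^2 + \sum_j g_j$, and define the non-negative functions
$$
\ell_x(v) = G(x) + G^*(v) - v'x, \qquad D_j(x,w) = g_j(x) + g_j^*(w) - w'x.
$$
The function $\ell_x$ is convex, and it is finite because $G$ is strongly
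convex. If $w \in \partial g_j(z)$, then $D_j(x,w) = g_j(x) - g_j(z) - w'(x-z)$.
For all $z,w_0,\dots,w_k \in \R^d$, the definition of the conjugate gives $G^*(z
+ \sum_j w_j) \le \frac12\|z\|_2^2 + \sum_j g_j^*(w_j)$. Therefore,
\begin{equation} \label{eq:gap}
\ell_x\Big(z + \sum_j w_j\Big) \le \frac12\|x - z\|_2^2 + \sum_j D_j(x,w_j).
\end{equation}
By (F1), equality holds if $w_j \in \partial g_j(z)$ for all $j$.

\emph{Step 1: a packing.} For $\|x\|_2 \le R$, let $K_x = \{v : \ell_x(v) \le
\eps\}$. Taking $w_j \in \partial g_j(x)$ in \eqref{eq:gap} shows that $K_x$
contains a ball of radius $\sqrt\eps$. For $v \in K_x$ and any unit vector $e$,
$$
v'e \le G(x+e) - G(x) + \eps \le (k+2)R + 2,
$$
so all $K_x$ lie in one fixed ball. Choose $o_x$ and $J_x$ by John's theorem,
with $o_x + J_x \subseteq K_x \subseteq o_x + dJ_x$. Then $K_x - K_x \subseteq
2dJ_x$, and hence $\sqrt\eps\,\B \subseteq dJ_x$.

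Write $x \sim \tilde x$ if $o_x + \frac12 J_x$ meets $o_{\tilde x} + \frac12
J_{\tilde x}$. Choose a maximal family of points $x_i \in R\,\B$ whose sets
$o_{x_i} + \frac12 J_{x_i}$ are pairwise disjoint. Comparing volumes shows that
such families have bounded cardinality for fixed $\eps$, and that $\sum_i
\vol(J_{x_i})$ is bounded by a constant depending only on $d,k,R$. By
maximality, the sets
$$
\Gamma_i = \{(x,w_0,\dots,w_k) \in \Gamma : x \sim x_i\}
$$
cover $\Gamma$. With $c_1 = 5 + 4d$ and $E_i = 4dc_1J_{x_i}$, part 1) holds.

\emph{Step 2: comparison of neighbors.} We claim that, if $x \sim \tilde x$ and
$\theta \geq 0$, then
\begin{equation} \label{eq:compare}
|\ell_x - \ell_{\tilde x}| \le (5 + 4\theta)\eps \quad \text{on } o_x + \theta J_x.
\end{equation}
The function $\alpha = \eps - \ell_x + \ell_{\tilde x}$ is affine, and it is
non-negative on $K_x \supseteq o_x + J_x$. Since $J_x$ is symmetric, it follows
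that $|\alpha(v) - \alpha(o_x)| \le \theta\alpha(o_x)$ for $v \in o_x + \theta
J_x$. There is a point $v_0 \in (o_x + \frac12 J_x) \cap K_{\tilde x}$, and for
this point $\frac12\alpha(o_x) \le \alpha(v_0) \le 2\eps$. Thus $|\alpha| \le
4(1+\theta)\eps$ on $o_x + \theta J_x$, which proves \eqref{eq:compare}.

\emph{Step 3: proof of part 2).} Fix $i$, choose $\bar w_j \in \partial
g_j(x_i)$, and let $\bar v = x_i + \sum_j \bar w_j$. As $\ell_{x_i}$ is convex
and vanishes at $\bar v$,
\begin{equation} \label{eq:dilate}
\{\ell_{x_i} \le c_1\eps\} \subseteq \bar v + c_1(K_{x_i} - \bar v)
\subseteq \bar v + 2dc_1J_{x_i} \subseteq o_{x_i} + c_2J_{x_i},
\end{equation}
where $c_2 = d + 2dc_1$. Take two elements of $\Gamma_i$ as in the statement,
and let $\tilde v = \tilde x + \sum_j \tilde w_j$. Then $\ell_{\tilde x}(\tilde
v) = 0$, so $\tilde v \in o_{\tilde x} + dJ_{\tilde x}$. Applying
\eqref{eq:compare} to $\tilde x \sim x_i$ gives $\ell_{x_i}(\tilde v) \le
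c_1\eps$. By \eqref{eq:dilate}, and by \eqref{eq:compare} applied to $x_i \sim
x$, we obtain
$$
\ell_x(\tilde v) \le (c_1 + 5 + 4c_2)\eps.
$$
The equality case of \eqref{eq:gap} turns this into the first two assertions of
part 2).

The same equality case, applied to $\ell_{x_i}(\tilde v) \le c_1\eps$, gives
$D_j(x_i,\tilde w_j) \le c_1\eps$ for each $j$. Hence $\ell_{x_i}(\bar v +
\tilde w_j - \bar w_j) \le c_1\eps$ by \eqref{eq:gap}, and $\tilde w_j - \bar
w_j \in 2dc_1J_{x_i}$ by \eqref{eq:dilate}. This holds for $w_j$ as well, so
$w_j - \tilde w_j \in E_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

Throughout, $m = p - r$ and $d = p - k \geq r$, so that $N = mr$.

\subsubsection{The bound for arbitrary convex penalties}

\begin{proof}[Proof of Theorem~\ref{thm:size}, part 1)] \leavevmode

\emph{Step 1: a countable decomposition.} Let $L \in \mE_k(f)$. Take $s \in L
\setminus \{0\}$ and a $k$-dimensional subspace $H \subseteq L^\perp \cap
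\para(C_f(s))$. Choose $r$ coordinates onto which $L$ projects bijectively. The
vector $s$ is non-zero in one of them. By \eqref{eq:chart}, $H$ projects
injectively to the other $m$ coordinates, and hence bijectively onto $k$ of
these. After permuting coordinates, we thus have $L = L_A$ and $s_1 \neq 0$, and
$H$ projects bijectively onto the last $k$ coordinates.

For $b \in \relint(C_f(s))$, the projection of $C_f(s) \cap (b + H)$ to the last
$k$ coordinates has interior points. It therefore contains points $q_0 \in \Q^k$
and $q_j = q_0 + \gamma e_j$, $j \in [k]$, for some rational $\gamma > 0$. Write
$s = (x,\sigma) \in \R^d \times \R^k$. We have found $w_0,\dots,w_k \in \R^d$
and $R \in \N$ such that
\begin{equation} \label{eq:tuple}
\begin{gathered}
s \in L_A, \qquad (w_j,q_j) \in C_f(s) \ \ (0 \le j \le k), \qquad
h_j := (w_j - w_0,\gamma e_j) \in L_A^\perp \ \ (j \in [k]), \\
|x_1| \geq 1/R, \qquad \|x\|_2 \le R, \qquad \max_j \|w_j\|_2 \le R, \qquad
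\max_{a,l}|A_{al}| \le R.
\end{gathered}
\end{equation}
There are countably many choices of the permutation, $q_0$, $\gamma$ and $R$.
Fix one, and let $\Omega$ be the set of all tuples $(A,s,w_0,\dots,w_k)$
satisfying \eqref{eq:tuple}. We may assume that $\Omega \neq \emptyset$. Let
$\mA \subseteq \R^{m \times r}$ be the set of matrices occurring in $\Omega$. We
show that, for every $\eps \in (0,1]$,
\begin{equation} \label{eq:goal}
\mA \text{ meets at most } c\,\eps^{-(N-k+1/2)} \text{ cubes of the grid of mesh } \eps.
\end{equation}
Here and below, $c$ denotes constants depending only on $p$, $\gamma$ and $R$.
Statement \eqref{eq:goal} implies $\mH^{N-k+1/2}(\mA) < \infty$, and hence part
1).

\emph{Step 2: approximate orthogonality.} For $0 \le j \le k$ and $x \in \R^d$,
define
$$
g_j(x) = \sup\{x'w - f(w,q_j) : \|w\|_2 \le R\}.
$$
These functions are finite, since $\Omega \neq \emptyset$ and $f$ is bounded
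below on compact sets. They are convex and $R$-Lipschitz. For a tuple in
$\Omega$, the point $(w_j,q_j)$ maximizes $b \mapsto s'b - f(b)$. So $w_j$
attains the supremum defining $g_j(x)$, which gives $w_j \in \partial g_j(x)$
and $g_j(x) + \sigma'q_j = f^*(s)$. In particular,
$$
\gamma\sigma_j = g_0(x) - g_j(x), \qquad j \in [k].
$$
Apply Lemma~\ref{lem:cover}, and let $\Omega_i$ consist of the tuples with
$(x,w_0,\dots,w_k) \in \Gamma_i$. Consider two tuples in $\Omega_i$, the second
one marked by tildes. Since $\tilde h_j'\tilde s = 0$, we have
\begin{align*}
\tilde h_j's &= (\tilde w_j - \tilde w_0)'(x - \tilde x) + \gamma(\sigma_j - \tilde\sigma_j) \\
&= \big[g_0(x) - g_0(\tilde x) - \tilde w_0'(x - \tilde x)\big]
- \big[g_j(x) - g_j(\tilde x) - \tilde w_j'(x - \tilde x)\big],
\end{align*}
and both brackets lie in $[0,c\eps]$. By \eqref{eq:chart}, $s = (t,At)$ with $t
= (x_1,\dots,x_r)'$, and $\tilde h_j = (-\tilde A'\tilde z_j,\tilde z_j)$, where
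$\tilde z_j \in \R^m$ has norm at most $c$ and its last $k$ coordinates equal
$\gamma e_j$. Therefore,
\begin{equation} \label{eq:orth}
|\tilde z_j'(A - \tilde A)t| = |\tilde h_j's| \le c\eps, \qquad j \in [k].
\end{equation}

\emph{Step 3: counting cubes.} Split the entries of $A$ into four blocks, some
of which may be empty:
$$
A^{(0)} = (A_{al})_{a < m,\ l \geq 2}, \quad
A^{(1)} = (A_{a1})_{a \le m-k}, \quad
A^{(2)} = (A_{ml})_{l \geq 2}, \quad
A^{(3)} = (A_{a1})_{a > m-k}.
$$
Their sizes are $(m-1)(r-1)$, $m-k$, $r-1$ and $k$. We fix $i$ and count, block
by block, the grid cubes met by matrices from $\Omega_i$. In (b)--(d), we fix
the cubes of the preceding blocks, as well as one tuple of $\Omega_i$ compatible
with them, marked by tildes. Every other compatible tuple is compared with this
one.

\begin{enumerate}[label=(\alph*)]
\item The block $A^{(0)}$ is bounded, so it meets at most
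$c\,\eps^{-(m-1)(r-1)}$ cubes.

\item For $a \le m-k$, we have $r + a \le d$, and $s \in L_A$ gives
$$
A_{a1} = \frac{1}{x_1}\Big(x_{r+a} - \sum_{l=2}^r A_{al}x_l\Big).
$$
The entries $A_{al}$ on the right belong to $A^{(0)}$. Since $\|x - \tilde x\|_2
\le c\sqrt\eps$ and $|x_1|,|\tilde x_1| \geq 1/R$, we get $\|A^{(1)} - \tilde
A^{(1)}\|_2 \le c\sqrt\eps$. This leaves at most $c\,\eps^{-(m-k)/2}$ cubes for
$A^{(1)}$.

\item The relation $h_k \in L_A^\perp$ gives $A^{(2)} = T_A(w_k - w_0)$, where
$T_A : \R^d \to \R^{r-1}$ is the linear map
$$
(T_Aw)_l = -\frac1\gamma\Big((w)_l + \sum_{a=1}^{m-k} A_{al}\,(w)_{r+a}\Big),
\qquad 2 \le l \le r,
$$
and $(w)_l$ is the $l$-th coordinate of $w$. This map depends on $A^{(0)}$ only.
In operator norm, $\|T_{\tilde A}\| \le c$ and $\|T_A - T_{\tilde A}\| \le
c\eps$. By Lemma~\ref{lem:cover},
$$
A^{(2)} - \tilde A^{(2)} \in T_{\tilde A}(2E_i) + c\eps\,\B.
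$$
Let $\rho_1 \geq \dots \geq \rho_d \geq \sqrt\eps$ be the semi-axes of $E_i$.
The $l$-th singular value of a product $TM$ is at most $\|T\|$ times that of
$M$. As $\rho_l \geq \eps$, the set on the right therefore lies in a rotated box
with sides $c\rho_1,\dots,c\rho_{r-1}$. The number of cubes for $A^{(2)}$ is at
most
$$
c\,\eps^{-(r-1)}\rho_1\cdots\rho_{r-1} \le c\,\eps^{-(r-1)}\,\eps^{-(d-r+1)/2}\vol(E_i).
$$
This is also valid for $r = 1$, when the product is empty.

\item The only entry of $A^{(3)}$ contributing to \eqref{eq:orth} is
$A_{m-k+j,1}$, and its coefficient is $\gamma x_1$. All entries of $A - \tilde
A$ in the other three blocks are at most $\eps$ in absolute value. Hence
$\|A^{(3)} - \tilde A^{(3)}\|_2 \le c\eps$, which leaves at most $c$ cubes for
$A^{(3)}$.
\end{enumerate}

We multiply the four bounds and sum over $i$, using $\sum_i\vol(E_i) \le c$. The
set $\mA$ meets at most $c\,\eps^{-\mu}$ cubes, where
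\begin{equation} \label{eq:exponent}
\mu = (m-1)(r-1) + \frac{m-k}{2} + (r-1) + \frac{d-r+1}{2}.
\end{equation}
Since $d - r = m - k$, we have $\mu = mr - k + 1/2$. This proves
\eqref{eq:goal}.
\end{proof}

\subsubsection{The bound for indicators and positively homogeneous penalties}

\begin{proof}[Proof of Theorem~\ref{thm:size}, part 2)]
Let $f$ be the indicator of a closed convex set $K$. Then $C_f(s)$ is the set of
maximizers of $b \mapsto s'b$ over $K$, which does not change when $s$ is
multiplied by a positive number. In Step 1, we may therefore also require $x_1 =
\theta$ for a fixed $\theta \in \{-1,1\}$. In Step 2, we apply
Lemma~\ref{lem:cover} in dimension $d-1$ to the functions $g_j(\theta,\cdot)$.
The vectors $w_j$ with their first coordinate removed are subgradients of these
functions. Estimate \eqref{eq:orth} persists because $x_1 = \tilde x_1$, and
Step 3 persists because $T_Aw$ does not involve the first coordinate of $w$. The
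ellipsoids now have dimension $d - 1 \geq r-1$, so $d$ is replaced by $d-1$ in
\eqref{eq:exponent}, and $\mu = N - k$.

Now let $f$ be positively homogeneous and $L \in \mE_k(f)$. There are $s \in L
\setminus \{0\}$ and $b$ such that $F = C_f(s) \cap (b + L^\perp)$ has dimension
at least $k$. By homogeneity, $f^*(s) = 0$. So $f(\tilde b) \geq s'\tilde b$ for
all $\tilde b$, with equality exactly on the cone $C_f(s)$. In particular, $f$
is constant on $F$, and after rescaling $F$, its value there is some $\theta \in
\{-1,0,1\}$. Every point of $F$ then maximizes $\tilde b \mapsto s'\tilde b$
over $\{f \le \theta\}$. Thus $\mE_k(f)$ is contained in the union of the sets
$\mE_k$ of at most three indicators.
\end{proof}

\subsubsection{Optimality} \label{app:sharp}

\begin{lemma} \label{lem:cantor}
There are numbers $\tau_\omega \in [1,2]$ and $\phi_\omega \in [0,1/6]$, indexed
by $\omega \in \{0,1\}^\N$, such that $|\phi_\omega - \phi_{\tilde\omega}| \le
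(\tau_\omega - \tau_{\tilde\omega})^2$ for all $\omega,\tilde\omega$, and such
that the set $\Phi$ of all $\phi_\omega$ has Hausdorff dimension at least $1/2$.
\end{lemma}

\begin{proof}
Let $a_j = 2^{-j}/(j+1)$ for $j \geq 0$, and $\eta_j = a_{j-1} - 2a_j =
2^{1-j}/(j(j+1))$ for $j \geq 1$. Define
$$
\tau_\omega = 1 + \sum_{j \geq 1}\omega_j(a_{j-1} - a_j), \qquad
\phi_\omega = \frac12\sum_{j \geq 1}\omega_j\eta_j^2.
$$
Since $\eta_{j+1} \le \eta_j/2$, we have $\sum_{i>j}\eta_i^2 \le \eta_j^2/3$.
With $a_0 = 1$ and $\eta_1 = 1/2$, this gives the stated ranges. If $\omega$ and
$\tilde\omega$ first differ at position $j$, then
$$
|\tau_\omega - \tau_{\tilde\omega}| \geq \eta_j, \qquad
\eta_j^2/3 \le |\phi_\omega - \phi_{\tilde\omega}| \le 2\eta_j^2/3,
$$
which proves the inequality. For each $\alpha < 1/2$, the sequence
$2^{-j}\eta_j^{-2\alpha}$ is bounded. Hence $\phi_\omega \mapsto \sum_j
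\omega_j2^{-j}$ is a well-defined $\alpha$-H\"older map of $\Phi$ onto $[0,1]$,
and $\Phi$ has dimension at least $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}, part 3)]
Let $\nu = r + k$, so that $2 \le \nu \le p$. Put $s_\omega = \tau_\omega(e_1 +
\phi_\omega e_\nu) \in \R^\nu$ and define $f_0$ on $\R^\nu$ and $f$ on $\R^p$ by
\begin{equation} \label{eq:example}
f_0(b) = \max\Big\{\frac{\|b\|_2}{6}, \ \sup_\omega\Big(|s_\omega'b| - \frac{\tau_\omega^2}{2}\Big)\Big\},
\qquad f(b) = f_0(b_{[\nu]}) + \frac12\sum_{l > \nu} b_l^2.
\end{equation}
Here $b_{[\nu]}$ consists of the first $\nu$ coordinates of $b$. Both functions
are real-valued, convex, even, zero at the origin and positive elsewhere.
Moreover, $C_f(s) = C_{f_0}(s_{[\nu]}) \times \{(s_l)_{l > \nu}\}$. Consider
$$
F_\omega = \{b \in \R^\nu : b_1 + \phi_\omega b_\nu = \tau_\omega, \ \|(b_2,\dots,b_\nu)\|_2 \le 1/4\}.
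$$
For $b \in F_\omega$, we have $\|b\|_2/6 \le 1/2 \le \tau_\omega^2/2$. For every
$\tilde\omega$, we also have $s_{\tilde\omega}'b > 0$ and, by
Lemma~\ref{lem:cantor},
$$
s_{\tilde\omega}'b - \frac{\tau_{\tilde\omega}^2}{2}
= \frac{\tau_\omega^2}{2} - \frac{(\tau_\omega - \tau_{\tilde\omega})^2}{2}
+ \tau_{\tilde\omega}(\phi_{\tilde\omega} - \phi_\omega)b_\nu
\le \frac{\tau_\omega^2}{2},
$$
with equality for $\tilde\omega = \omega$. So $f_0$ agrees on $F_\omega$ with
its affine minorant $b \mapsto s_\omega'b - \tau_\omega^2/2$. Hence $F_\omega
\subseteq C_{f_0}(s_\omega)$, and $\para(C_{f_0}(s_\omega))$ contains the
hyperplane $s_\omega^\perp$.

Let
$$
\mA^* = \{A \in \R^{m \times r} : A_{a1} = 0 \text{ for } a < k, \ A_{k1} \in \Phi\}.
$$
This set is isometric to $\Phi \times \R^{N-k}$, so its dimension is at least $N
- k + 1/2$. Take $A \in \mA^*$ with $A_{k1} = \phi_\omega$. The non-zero vector
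$s = \tau_\omega(e_1,Ae_1) \in L_A$ satisfies $s_{[\nu]} = s_\omega$. The
vectors $(-A'z,z)$ with $z$ supported in $[k]$ form a $k$-dimensional subspace
of $L_A^\perp$. They are supported in $[\nu]$ and orthogonal to $s$, so they lie
in $s_\omega^\perp \times \{0\} \subseteq \para(C_f(s))$. Thus $L_A \in
\mE_k(f)$, and $\mE_k(f)$ has dimension at least $N - k + 1/2$. Part 1) gives
the reverse inequality.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:rank} and Corollary~\ref{cor:generic}}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
\emph{1) and 2)} The inequality ``$\geq$'' follows from \eqref{eq:delta},
because $\dim XC_f(s) \le \rk(X)$. Let $V = \para(\Argmin f)$, with $V = \{0\}$
if $f$ has no minimizer, and let
$$
Z = \{L \in \mG_r : \dim(L^\perp \cap V) > (\dim V - r)_+\}.
$$
This is the set of $L$ for which the orthogonal projection of $V$ to $L$ does
not have maximal rank. It is a closed proper subset of $\mG_r$. In each
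parametrization \eqref{eq:chart}, it is described by the vanishing of minors
that do not all vanish identically. So $Z$ has $\sigma$-finite
$\mH^{N-1}$-measure. By Theorem~\ref{thm:size}, the set $\mE = Z \cup \mE_1(f)$
has the size claimed in 1) and 2), respectively. If $\row(X) \in \mG_r \setminus
\mE$, only $s = 0$ can contribute a positive term to \eqref{eq:delta}, and
\begin{equation} \label{eq:generic}
\delta_f(X) = (\dim V - r)_+ \le (\kappa_f(X) - r)_+.
\end{equation}

\emph{3)} Take $f$ from \eqref{eq:example} with $k = 1$, so that $\nu = r+1$. On
the interior of a cell $C_{f_0}(v)$, the function $f_0$ has gradient $v$. These
interiors are therefore disjoint, and only countably many $v \in \R^\nu$ satisfy
$\dim C_{f_0}(v) = \nu$. None of them is zero, because $C_{f_0}(0) = \{0\}$. If
$\row(X) = L_A$ and $\kappa_f(X) > r$, then
$$
\sum_{l=1}^r A_{1l}v_l = v_{r+1}
$$
for one of these $v$. As $v \neq 0$, this equation for $A$ defines an affine
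hyperplane or the empty set. Removing countably many hyperplanes from $\mA^*$
leaves a set of dimension at least $N - 1/2$. For the corresponding row spans,
$\kappa_f(X) \le r$ and $\delta_f(X) \geq 1$, so \eqref{eq:rank} fails. The
upper bound on the dimension is part 1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
We first show that $X$ is regular if and only if $\delta_f(X) = 0$. Necessity is
clear. Suppose that $\delta_f(X) = 0$, and let $\lambda > 0$ and $b \in \Argmin
f$. Then $\delta_{\lambda f}(X) = 0$ and $S_{X,\lambda f}(Xb) = \{b\}$. As shown
in the proof of Theorem~\ref{thm:exact}, one singleton solution set implies
\eqref{eq:Q} for $\lambda f$. All solution sets are thus non-empty, and so they
are singletons.

If $\dim(\Argmin f) > n$, the term $s = 0$ in \eqref{eq:delta} is positive for
every $X$. This proves 2).

For 1), the matrices of rank less than $\min\{n,p\}$ lie in the zero set of a
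non-zero polynomial and can be discarded. If $n \geq p$, the remaining matrices
are injective, so $\delta_f(X) = 0$. If $n < p$, then \eqref{eq:generic} with $r
= n$ shows that a matrix of rank $n$ is regular unless $\row(X) \in \mE$. Up to
a permutation of columns, such a matrix equals $M(\I_n \;\; A')$, with $M \in
\R^{n \times n}$ and $A$ in a set of $\sigma$-finite $\mH^{n(p-n)-1/2}$-measure.
The map $(M,A) \mapsto M(\I_n \;\; A')$ is locally Lipschitz. Since $n^2 +
n(p-n) - 1/2 = np - 1/2$, the claim follows.
\end{proof}

\end{document}
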